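# Enhancement of $p$-Wave Superfluidity of Identical Fermions by an Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $p$-wave pairing of short-range interacting identical fermions in a square or hexagonal 2D lattice with an arbitrary potential. Deep sinusoidal and Kronig-Penney lattices are known to weaken this pairing, and we show that the opposite is possible. At low filling and weak coupling we obtain exact expressions for the factor $\Lambda$ by which the lattice multiplies the BCS coupling, and for the factors multiplying the inelastic rates. One always has $\Lambda>m/m^*$, where $m^*$ is the effective mass, and the three-body recombination factor is at least $(m/m^*)^4$. For every $m^*>m$ we construct lattices with any $\Lambda>m/m^*$ and with exactly this minimal recombination. Pairing can thus be enhanced without limit while losses are suppressed. A weak honeycomb lattice already gives an enhancement. A network of channels with a width of one quarter of the period gives $\Lambda\ge5/2$, and for narrow channels the enhancement holds at all detunings on the BCS side of a narrow Feshbach resonance.

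## Introduction

The 2D $p_x+ip_y$ superfluid of identical fermions has Majorana modes in its vortex cores, which makes it attractive for protected quantum operations [1,2]. In atomic gases the $p$-wave attraction is weak unless one approaches a Feshbach resonance, where inelastic collisions destroy the gas [3,4]. Optical lattices and tight confinement have been used to reduce these losses [5,6], and lattice $p$-wave pairing has been studied in the tight-binding model [7].

The closest work is that of Fedorov, Yudson, and Shlyapnikov [8,9]. They compared the coupling $\lambda_c$ in $T_c\sim E_F\exp(-1/\lambda_c)$ with its free-space value $\lambda_c^0$ at the same density and interaction. The ratio $\Lambda=\lambda_c/\lambda_c^0$ is exponentially small in deep sinusoidal lattices. In the Kronig-Penney lattice it stays below unity, with $\Lambda\approx0.7$ at $m^*\approx2m$, while the losses are reduced. The lattice therefore improves stability at the expense of pairing.

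For $s$-wave superconductors, spatial modulation can raise $T_c$ [10,11]. It has remained unclear whether a lattice can do so for identical atoms in the lowest band, where the Pauli principle excludes on-site attraction. We show that it can, and we find the limits of the effect. The relation between the ground-state density and the effective mass that we use is known [12,13], as are the variational and weak-contrast methods for inhomogeneous conductors [14,15]. The results for pairing and losses are, to our knowledge, new.

We first derive the coupling and the decay rates for an arbitrary potential and obtain general bounds. We then construct lattices that enhance the pairing and extend the analysis to a narrow resonance. The last section compares the results with Refs. [8,9].

## Identical fermionic atoms in an arbitrary 2D lattice

### General relations

We put $\hbar=1$ and consider atoms of mass $m$ and density $n$ in a potential $U(\mathbf r)$ of period $b$. The potential is invariant under a rotation by $2\pi/3$ or $\pi/2$, so that the $p_x$ and $p_y$ channels are degenerate. Angular brackets denote the average over a unit cell. The Bloch functions have energies $E_{\mathbf k}$ and satisfy $\langle|\chi_{\mathbf k}|^2\rangle=1$ and $\chi_{-\mathbf k}=\chi_{\mathbf k}^*$.

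As in Refs. [8,9], we use weak-coupling BCS theory and keep the leading order in the free-space $p$-wave interaction $V_0(\mathbf k,\mathbf k')=-g\,\mathbf k\cdot\mathbf k'$, with $g>0$. The interaction radius and the length $\sqrt{mg}$ are small compared with all length scales of the lattice. In this regime the Kosterlitz-Thouless temperature is close to the BCS one [16].

For a small separation $\mathbf r$, the odd part of the pair wavefunction $\chi_{\mathbf k}(\mathbf R+\mathbf r/2)\chi_{-\mathbf k}(\mathbf R-\mathbf r/2)$ is $i\,\mathbf r\cdot\mathbf J_{\mathbf k}(\mathbf R)$, where

$$\mathbf J_{\mathbf k}={\rm Im}\,(\chi_{\mathbf k}^*\nabla\chi_{\mathbf k}),\qquad\langle\mathbf J_{\mathbf k}\rangle=m\mathbf v_{\mathbf k},\qquad\mathbf v_{\mathbf k}=\partial E_{\mathbf k}/\partial\mathbf k.\tag{1}$$

In free space $\mathbf J_{\mathbf k}=\mathbf k$. The short-distance scattering problem is linear in this incident wave and is unaffected by the lattice. The pairing interaction is therefore an overlap of Bloch currents:

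$$V(\mathbf k,\mathbf k')=-g\,\langle\mathbf J_{\mathbf k}\cdot\mathbf J_{\mathbf k'}\rangle.\tag{2}$$

With logarithmic accuracy, the linearized gap equation gives $\ln(E_F/T_c)=1/\lambda_c$. Here $\lambda_c$ is the largest eigenvalue of $-V$ on the Fermi surface:

$$\lambda_c=g\max_\Delta\frac{\big\langle\big|\int dN\,\Delta(\mathbf k)\mathbf J_{\mathbf k}\big|^2\big\rangle}{\int dN\,|\Delta(\mathbf k)|^2},\qquad dN=\frac{d^2k}{(2\pi)^2}\,\delta(E_{\mathbf k}-\mu).\tag{3}$$

In free space $\lambda_c^0=mgn$. Taking $\Delta=v_x$ and using $\langle|\mathbf X|^2\rangle\ge|\langle\mathbf X\rangle|^2$, we obtain a bound through the Drude weight $D$, valid at any filling:

$$\Lambda\ge\frac{mD}{n},\qquad D=\int dN\,v_x^2.\tag{4}$$

### Low filling factors

From now on $k_Fb\ll1$, and we omit relative corrections of order $(k_Fb)^2$. Let $\chi_0>0$ be the ground state, $E_0$ its energy, and $\rho=\chi_0^2$, so that $\langle\rho\rangle=1$. The substitution $\chi_{\mathbf k}=\chi_0F_{\mathbf k}$ turns the Schrödinger equation into

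$$-\nabla\cdot(\rho\nabla F_{\mathbf k})=2m(E_{\mathbf k}-E_0)\rho F_{\mathbf k}.$$

Since $E_{\mathbf k}-E_0=O(k^2)$, to first order $F_{\mathbf k}=1+i(k_x\theta_1+k_y\theta_2)$, where

$$\nabla\cdot\mathbf j_\alpha=0,\qquad\mathbf j_\alpha=\rho\nabla\theta_\alpha,\qquad\theta_1-x\ \text{ and }\ \theta_2-y\ \text{ are periodic}.\tag{5}$$

Hence $\mathbf J_{\mathbf k}=k_x\mathbf j_1+k_y\mathbf j_2+O(k^3)$. We write $\theta=\theta_1$ and $\mathbf j=\mathbf j_1$.

The rotational symmetry makes all symmetric second-rank tensors isotropic. Integration by parts gives $\langle\mathbf j_\alpha\rangle\cdot\mathbf e_\beta=\langle\rho\nabla\theta_\alpha\cdot\nabla\theta_\beta\rangle$, and Eq. (1) then yields the known relation [12,13]

$$\langle\mathbf j_\alpha\rangle=\sigma\mathbf e_\alpha,\qquad\sigma\equiv\frac m{m^*}=\langle\rho|\nabla\theta|^2\rangle.\tag{6}$$

The solution $\theta$ minimizes the last expression among functions with periodic $\theta-x$. Thus $\sigma<1$ unless $\rho$ is constant.

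In the same way $\langle\mathbf j_\alpha\cdot\mathbf j_\beta\rangle=\mathcal R\delta_{\alpha\beta}$, and Eq. (2) becomes $V=-g\mathcal R\,\mathbf k\cdot\mathbf k'$. This is the free-space problem with mass $m^*$ and coupling $g\mathcal R$, whose weak-coupling ground state is the topological $p_x\pm ip_y$ superfluid [1,3]. The density of states is multiplied by $1/\sigma$, so that

$$\mathcal R=\langle|\mathbf j|^2\rangle,\qquad\Lambda=\frac{\mathcal R}{\sigma}=\frac{\langle\rho^2|\nabla\theta|^2\rangle}{\langle\rho|\nabla\theta|^2\rangle}.\tag{7}$$

Equation (7) says that $\Lambda$ is the mean of $\rho$ weighted by the kinetic energy of the flow. In a lattice of wells this energy is concentrated under the barriers, where $\rho$ is small. An enhancement requires the current to run along regions of high density.

Since $\mathcal R-\sigma^2=\langle|\mathbf j-\sigma\mathbf e_1|^2\rangle$, we have $\Lambda\ge\sigma$. Equality would require $\nabla\theta=\sigma\mathbf e_1/\rho$. Then $\rho$ is independent of $y$, and by the rotational symmetry it is constant. Therefore every nontrivial lattice has

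$$\Lambda>m/m^*.\tag{8}$$

### Inelastic decay processes

The rates of short-range inelastic processes are set by the incident wavefunction at small separations. We denote by $\mathcal F_2$ and $\mathcal F_3$ the ratios of the lattice rates to the free-space ones at the same density and interaction.

For two atoms with quasimomenta $\mathbf k$ and $\mathbf k'$, the term of the Slater determinant that is linear in their separation has the coefficient

$$\chi_{\mathbf k}\nabla\chi_{\mathbf k'}-\chi_{\mathbf k'}\nabla\chi_{\mathbf k}\simeq i\sum\nolimits_\alpha(k'_\alpha-k_\alpha)\,\mathbf j_\alpha.$$

Its mean square modulus is $\mathcal R|\mathbf k'-\mathbf k|^2$. The two-body relaxation is thus multiplied by

$$\mathcal F_2=\mathcal R=\sigma\Lambda.\tag{9}$$

For three atoms the leading term is the 2D cross product $(\mathbf r_2-\mathbf r_1)\times(\mathbf r_3-\mathbf r_1)$ multiplied by

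$$\det[\chi_{\mathbf k_i},\partial_x\chi_{\mathbf k_i},\partial_y\chi_{\mathbf k_i}]\simeq-\rho^{3/2}(\nabla\theta_1\times\nabla\theta_2)\,[(\mathbf k_2-\mathbf k_1)\times(\mathbf k_3-\mathbf k_1)].$$

The factor in square brackets is the same as in free space. Hence

$$\mathcal F_3=\langle(\mathbf j_1\times\mathbf j_2)^2/\rho\rangle.\tag{10}$$

The field $\mathbf j_2-\sigma\mathbf e_2$ has zero divergence and zero mean, so it is the rotated gradient of a periodic function. Its cross product with the divergence-free field $\mathbf j_1$ therefore averages to zero, which gives $\langle\mathbf j_1\times\mathbf j_2\rangle=\sigma^2$. Using $\langle\rho\rangle=1$, we find

$$\mathcal F_3=\sigma^4+\big\langle(\mathbf j_1\times\mathbf j_2-\sigma^2\rho)^2/\rho\big\rangle\ge(m/m^*)^4.\tag{11}$$

### Limits set by the lattice depth

We now bound $\Lambda$ from above for a bounded potential that also has a mirror line. The depth is measured by $G=mb^2(\max U-\min U)$, and we put $\ell=b/(1+\sqrt G)$. In this subsection $C$ denotes numerical constants independent of $U$.

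We need two standard estimates [17, Theorems 8.20 and 9.11, with the Sobolev embedding]. Let $v$ solve $\nabla^2v=\mathbf a\cdot\nabla v+cv$ in a disk of radius $\ell$, with $\ell|\mathbf a|$ and $\ell^2|c|$ bounded by a given number.

- At the center of the disk, $|\nabla v|\le C\sup|v|/\ell$.
- If $v>0$, its maximum and minimum on the concentric disk of half the radius differ by at most a factor $C$ (Harnack inequality).

The energy $E_0$ lies between $\min U$ and $\max U$, so $2m|U-E_0|\le2/\ell^2$. Applied to $\chi_0$, the two estimates give $|\nabla\ln\rho|\le C/\ell$.

Take the $x$ axis along the mirror line and write $\mathbf j=(\partial_y\psi,-\partial_x\psi)$, with periodic $\psi-\sigma y$. Since $\mathbf j/\rho$ is a gradient,

$$\nabla^2\psi=\nabla\ln\rho\cdot\nabla\psi.$$

The mirror line has translates $y=0,\pm T,\pm2T,\dots$, with $T\le\sqrt3\,b$. No current crosses them, so we may set $\psi=\sigma y$ on these lines. The maximum principle in each strip then gives $|\psi-\sigma y|\le\sigma T$ everywhere. Thus $\psi$ varies by at most $C\sigma b$ in a disk of radius $\ell$, and the gradient estimate yields

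$$|\mathbf j|\le C\sigma(1+\sqrt G).$$

We also have $\langle|\mathbf j|\rangle\le\langle\rho\rangle^{1/2}\langle|\mathbf j|^2/\rho\rangle^{1/2}=\sqrt\sigma$. Bounding $\mathcal R$ by $\max|\mathbf j|^2$ and by $\langle|\mathbf j|\rangle\max|\mathbf j|$, we obtain

$$\sigma<\Lambda\le C\min\left\{\sigma(1+G),\ \sqrt{\sigma(1+G)}\right\}.\tag{12}$$

An exponentially large effective mass therefore always suppresses the pairing exponentially, with the same exponent. For the deep sinusoidal lattice with on-site oscillator length $\xi_0$ this gives $\ln\Lambda\simeq-(2/\pi^2)b^2/\xi_0^2$. The coefficient $2/\pi^2\approx0.2$ replaces the value $0.3$ obtained in Refs. [8,9] from Gaussian tails of the Wannier functions. On the other hand, Eq. (12) allows an enhancement of order $\sqrt G$ when $m^*\sim m$.

## Lattices that enhance the $p$-wave pairing

### Separable lattices

Any smooth positive periodic $\rho$ is the ground-state density of the potential $U=\nabla^2\sqrt\rho/(2m\sqrt\rho)$, so we may specify a lattice by its density. Let $\rho=\rho_1(x)\rho_1(y)$, where $\rho_1$ is even and has unit mean, and define

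$$M=\langle1/\rho_1\rangle,\qquad S=\langle\rho_1^2\rangle.$$

Equation (5) is solved by $\partial_x\theta=1/[M\rho_1(x)]$. Then $\mathbf j_1=\mathbf e_1\rho_1(y)/M$ and $\mathbf j_2=\mathbf e_2\rho_1(x)/M$, so that

$$\frac{m^*}m=M,\qquad\Lambda=\frac SM,\qquad\mathcal F_2=\frac S{M^2},\qquad\mathcal F_3=\frac1{M^4}.\tag{13}$$

All separable lattices thus reach the minimum in Eq. (11).

As a check, the Kronig-Penney lattice has $\rho_1\propto\cos^2(\eta x/b)$ for $|x|<b/2$, which gives

$$M=\frac{\tan(\eta/2)}\eta\left(1+\frac{\sin\eta}\eta\right),\qquad S=\frac{3/2+2\sin\eta/\eta+\sin2\eta/(4\eta)}{(1+\sin\eta/\eta)^2}.$$

Equation (13) then reproduces the effective mass and the coupling of Refs. [8,9]. In that lattice $S<3/2$, and this is what limits the pairing.

We now show that $M$ and $S$ can be chosen independently. With $t=2\pi x/b$, let

$$\rho_1=1+2p\sum_{l\ge1}a^{l-1}\cos lt=1+\frac{2p(\cos t-a)}{1-2a\cos t+a^2},\qquad|a|<1,\quad0<p<\frac{1+a}2.\tag{14}$$

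The minimum of $\rho_1$ is $1-2p/(1+a)>0$, and the Fourier series gives

$$S=1+\frac{2p^2}{1-a^2}.\tag{15}$$

At fixed $a$, the quantity $M$ is a strictly convex function of $p$. It equals $1$ and has zero slope at $p=0$, and it diverges when $\rho_1$ acquires a double zero at $p=(1+a)/2$. A prescribed $M>1$ therefore defines a unique continuous function $p(a)$. Along this curve there are two limits:

- For $a\to-1$, the restriction on $p$ gives $S-1<(1+a)/[2(1-a)]\to0$.
- For $a\to1$, the inequality $M\le1/\min\rho_1$ gives $p\ge(1+a)(1-1/M)/2$, so that $S\to\infty$.

By continuity $S$ takes every value above $1$. We thus arrive at the main result:

*For every $m^*>m$ and every $\Lambda>m/m^*$ there is a smooth square lattice with this effective mass and this pairing factor, and with $\mathcal F_3=(m/m^*)^4$. By Eqs. (8) and (11), no other values of $\Lambda$ and no smaller values of $\mathcal F_3$ are possible.*

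In particular, any prescribed $\Lambda$ is compatible with arbitrarily small $\mathcal F_2$ and $\mathcal F_3$.

Two subfamilies are elementary. For $p=a>0$ the density is the Poisson kernel $\rho_1=(1-a^2)/(1-2a\cos t+a^2)$, and $M=S=(1+a^2)/(1-a^2)$. These lattices have $\Lambda=1$ at any effective mass, so they suppress losses without changing the BCS exponent.

For $p=a/2>0$ we have $\rho_1=(1-a\cos t)/(1-2a\cos t+a^2)$. Then $1/\rho_1=2-(1-a^2)/(1-a\cos t)$, and

$$\frac{m^*}m=2-\sqrt{1-a^2},\qquad\Lambda=\frac{2-a^2}{2(1-a^2)\left(2-\sqrt{1-a^2}\right)}.\tag{16}$$

For $a\to1$ the coupling diverges, while $m^*\to2m$ and $\mathcal F_3\to1/16$.

This subfamily also saturates the depth dependence in Eq. (12). Define $a'\in(0,a)$ by $2a'/(1+a'^2)=a$. Then

$$W\equiv\ln\sqrt{\rho_1}={\rm const}+\sum_{l\ge1}\frac{a^l-a'^l}{l}\cos lt,$$

so that $|\partial_tW|\le1/(1-a)$ and $|\partial_t^2W|\le1/(1-a)^2$. The potential along each axis is $(2\pi^2/mb^2)[\partial_t^2W+(\partial_tW)^2]$, and hence $G\le16\pi^2/(1-a)^2$. Equation (16) gives $\Lambda\ge1/[8(1-a)]$. The largest enhancement among mirror-symmetric lattices of depth at most $G$ therefore obeys, for $G>16\pi^2$,

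$$\frac{\sqrt G}{32\pi}\le\Lambda_{\max}(G)\le C\sqrt G.\tag{17}$$

### Weak honeycomb lattice

An enhancement also occurs in a standard three-beam lattice. Write $\rho=1+\epsilon$ with small $\epsilon$. Let $\hat P$ and $\hat Q$ project the nonzero Fourier components of a vector field along and perpendicular to the wave vector, respectively. Equation (5) is equivalent to $\nabla\theta=\mathbf e_1-\hat P(\epsilon\nabla\theta)$, and we have

$$\sigma=1+\langle\epsilon\,\partial_x\theta\rangle,\qquad\mathbf j-\sigma\mathbf e_1=\hat Q(\epsilon\nabla\theta).$$

Iterating, and averaging over the two directions of the flow, we get

$$\sigma=1-\tfrac12\langle\epsilon^2\rangle+\tfrac12\sum\epsilon_{\mathbf K}\epsilon_{\mathbf K'}\epsilon_{\mathbf K''}\cos^2\vartheta+O(\epsilon^4),$$

$$\mathcal R-\sigma^2=\tfrac12\langle\epsilon^2\rangle-\sum\epsilon_{\mathbf K}\epsilon_{\mathbf K'}\epsilon_{\mathbf K''}\sin^2\vartheta+O(\epsilon^4).$$

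The sums run over nonzero reciprocal vectors with $\mathbf K+\mathbf K'+\mathbf K''=0$, and $\vartheta$ is the angle between $\mathbf K$ and $\mathbf K'$. The second-order terms cancel in $\Lambda=\sigma+(\mathcal R-\sigma^2)/\sigma$, leaving

$$\Lambda=1+\tfrac12\sum\epsilon_{\mathbf K}\epsilon_{\mathbf K'}\epsilon_{\mathbf K''}(3\cos^2\vartheta-2)+O(\epsilon^4).\tag{18}$$

Since $\hat Q$ has unit trace, $\mathbf j_1\times\mathbf j_2=1+\epsilon+O(\epsilon^2)$. Equation (11) then gives $\mathcal F_3=\sigma^4+O(\epsilon^4)$.

Now take $U=U_h\sum_{i=1}^3\cos\mathbf K_i\cdot\mathbf r$, with $\sum_i\mathbf K_i=0$ and $|\mathbf K_i|=K$, and put $s=2mU_h/K^2$. To first order $\epsilon=-2s\sum_i\cos\mathbf K_i\cdot\mathbf r$. Hence $\langle\epsilon^2\rangle\simeq6s^2$, $\langle\epsilon^3\rangle\simeq-12s^3$, and $\vartheta=2\pi/3$ in all leading terms. We obtain

$$\Lambda=1+\tfrac{15}2s^3+O(s^4),\qquad\mathcal F_3=1-12s^2+O(s^3).\tag{19}$$

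For $s>0$ the minima of $U$ form a honeycomb, and the lattice both strengthens the pairing and reduces recombination. The triangular lattice, $s<0$, weakens the pairing.

### Network of channels

A large enhancement does not require very narrow structures. Consider a square network of hard-wall channels of width $w=\nu b$, with $\nu<1$, centered on the lattice lines. A bare crossing binds a particle [18], which would concentrate the density at the junctions. To prevent this we put $U=0$ in the arms and add in each $w\times w$ junction the repulsive potential

$$U=\frac{\pi^2}{2mw^2}\,\frac{\sin^2X\cos^2Y+\cos^2X\sin^2Y}{(\cos^2X+\cos^2Y)^2},\qquad X=\frac{\pi x}w,\quad Y=\frac{\pi y}w.\tag{20}$$

The ground state then has $E_0=\pi^2/2mw^2$ and

$$\rho=h(x)+h(y),\qquad h(x)=\begin{cases}\nu^{-1}\cos^2(\pi x/w),&|x|\le w/2,\\0,&w/2\le|x|\le b/2.\end{cases}\tag{21}$$

Indeed, direct differentiation gives $\nabla^2\sqrt\rho=2m(U-E_0)\sqrt\rho$ in the arms and in the junctions. The function $\sqrt\rho$ is positive inside the network, vanishes on the walls, and has a continuous gradient across the sides of the junctions. We note that $\langle h\rangle=1/2$ and $\langle h^2\rangle=3/(8\nu)$.

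Along any line $y={\rm const}$ inside a channel, $\theta$ increases by $b$ per period. The mean of $(\partial_x\theta)^2$ on this line is therefore at least $1$. Since $\rho\ge h(y)$, Eqs. (6) and (7) give

$$\sigma\ge\tfrac12,\qquad\mathcal R\ge\frac3{8\nu}.$$

Minimizing Eq. (6) over functions of $x$ alone, as in Leggett's bound [14], gives

$$\frac1\sigma\ge\Big\langle\frac1{1/2+h}\Big\rangle=2\left[1-\nu+\nu\sqrt{\frac\nu{2+\nu}}\right].\tag{22}$$

Consequently, for every width,

$$m^*\le2m,\qquad\Lambda\ge\frac3{4\nu}\left[1-\nu+\nu\sqrt{\frac\nu{2+\nu}}\right].\tag{23}$$

For $w=b/3$ we have $\Lambda>1.78$, and for $w=b/4$ we have $\Lambda\ge5/2$.

Below we also need the current distribution. From $\langle h(y)\partial_x\theta\rangle=1/2$ it follows that

$$\sigma-\tfrac12=\langle h(y)|\nabla\theta-\mathbf e_1|^2+h(x)|\nabla\theta|^2\rangle.$$

We apply the Cauchy-Schwarz inequality to $\mathbf j-h(y)\mathbf e_1=h(y)(\nabla\theta-\mathbf e_1)+h(x)\nabla\theta$. Using $\rho\le2/\nu$ and Eq. (22), we find

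$$\langle|\mathbf j-h(y)\mathbf e_1|^2\rangle\le\frac2\nu\left(\sigma-\frac12\right)\le\frac1{1-\nu}.\tag{24}$$

### Vicinity of a narrow Feshbach resonance

Equation (2) fails when the detuning from a resonance becomes comparable to the lattice energy scales, because the motion of the closed-channel molecule then matters. This regime is described by the two-channel model, which is perturbative for a narrow resonance [3]. Its $s$-wave lattice version has been studied, for example, in Ref. [19].

The molecule has mass $2m$ and moves in the potential $2U$. Let $\varphi_l$ be the periodic eigenfunctions of $-\nabla^2/4m+2U$, with $\langle\varphi_l^2\rangle=1$ and energies $\varepsilon_l$ counted from the lowest one. Let $\delta>0$ be the detuning of the lowest state from $2\mu$. A pair converts into a molecule at the point $\mathbf R$ with an amplitude proportional to $\mathbf J_{\mathbf k}(\mathbf R)$. To second order in this conversion,

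$$V(\mathbf k,\mathbf k')=-\gamma\sum_l\frac{\langle\varphi_l\mathbf J_{\mathbf k}\rangle\cdot\langle\varphi_l\mathbf J_{\mathbf k'}\rangle}{\delta+\varepsilon_l},$$

where $\gamma$ measures the width of the resonance and $m^2\gamma\ll1$. In free space $g=\gamma/\delta$. We still assume $\lambda_c\ll1$, but for small $\gamma$ this allows any ratio $\delta/\varepsilon_l$. Comparing with free space at the same detuning, we obtain

$$\Lambda(\delta)=\frac1\sigma\sum_l\frac{\delta\,|\langle\varphi_l\mathbf j\rangle|^2}{\delta+\varepsilon_l}\ \ge\ \frac{|\langle\varphi_0\mathbf j\rangle|^2}\sigma.\tag{25}$$

The function $\Lambda(\delta)$ increases with $\delta$ and tends to Eq. (7). The enhancement survives at all detunings if the lowest molecular state overlaps well with the atomic current.

We now show that this is the case in the network for $\nu\to0$. Choose units with $w=\pi$ and $2m=1$, so that an arm has length $L=\pi(1/\nu-1)$. The function $\varphi=\varphi_0/b$ is the positive ground state of $-\nabla^2+4U$, normalized to unity in a cell. We write its eigenvalue as $1+\kappa^2$. A trial function that vanishes in the junctions and is a half-wave along each arm gives $\kappa^2\le\pi^2/L^2$.

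Consider a junction separately, with free boundary conditions. The function $\sqrt\rho$ has zero normal derivative on its sides, so the lowest eigenvalue of $-\nabla^2+U$ there is $1$. Since $U>0$ almost everywhere in the junction, replacing $U$ by $4U$ raises this eigenvalue to $1+c$, with $c>0$ independent of $\nu$.

In an arm along $x$ we write $\varphi=A(x)\sqrt{2/\pi}\cos y+\varphi_\perp$, where $\varphi_\perp$ contains the transverse modes with energies of at least $4$. Adding the energies of the junction and the arms, we get

$$c\int_{\rm junction}\varphi^2+3\int_{\rm arms}\varphi_\perp^2\le\kappa^2\le\frac{\pi^2}{L^2}.\tag{26}$$

The two equivalent arms of a cell thus carry almost all of the norm in their lowest mode, and $\int A^2dx\to1/2$ in each of them.

By symmetry $A=A_0\cos\kappa x'$, where $x'$ is counted from the middle of the arm. Since $\kappa L\le\pi$, we have $0\le A\le A_0$ and $\int A\,dx\ge(2/\pi)A_0L$. It follows that

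$$\left(\int A\,dx\right)^2\ge\frac{2L}\pi\int A^2dx=\frac{1-o(1)}\nu.$$

Because $\varphi>0$, the overlap $\langle\varphi_0h(y)\rangle$ is bounded from below by the contribution of one arm:

$$\langle\varphi_0h(y)\rangle\ge\frac1\pi\int_{\rm arm}\varphi\cos^2y=\frac4{3\pi}\sqrt{\frac2\pi}\int A\,dx+O(L^{-1/2}).$$

The error term comes from $\varphi_\perp$ and is estimated with Eq. (26). The leading term is at least of order $\nu^{-1/2}$, whereas by Eq. (24) replacing $h(y)$ with $j_x$ changes the overlap only by $O(1)$. Since $\sigma\to1/2$, Eq. (25) gives, uniformly in the detuning,

$$\Lambda(\delta)\ge\left[\frac{64}{9\pi^3}-o(1)\right]\frac bw,\qquad\frac{64}{9\pi^3}\approx0.23.\tag{27}$$

The enhancement is therefore unbounded at the resonance as well as far from it.

## Concluding remarks

The weakening of atomic $p$-wave pairing found in Refs. [8,9] depends on the shape of the lattice and can be reversed. The table compares several lattices of similar effective mass, and hence similar Fermi energy, in the regime of Eq. (2).

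| Lattice | $m^*/m$ | $\Lambda$ | $\mathcal F_3$ |
|---|---|---|---|
| Kronig-Penney, values quoted in [9] | $\approx2$ | $\approx0.7$ | $\approx0.05$ |
| Eq. (14), $p=a$, $a^2=1/3$ | $2$ | $1$ | $1/16$ |
| Eq. (16), $a^2=3/4$ | $3/2$ | $5/3$ | $16/81$ |
| Eq. (16), $a^2=15/16$ | $7/4$ | $34/7$ | $(4/7)^4\approx0.11$ |
| Network, $w=b/4$ | from $5/3$ to $2$ | $\ge5/2$ | not evaluated |

The factor $\Lambda$ enters the exponent: at weak coupling $\ln(E_F/T_c)$ is divided by $\Lambda$. Any lattice with $\Lambda>1$ therefore has an exponentially higher transition temperature than free space, despite its lower Fermi energy. In the separable lattices the recombination rate in units of $E_F$ falls at the same time as $(m/m^*)^3$. Two-body relaxation behaves differently. By Eq. (9), its rate in units of $\lambda_cE_F$ is the same in every lattice, which favors atoms in the lowest hyperfine state.

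These results have the same scope as the BCS treatment of Refs. [8,9]. They fix the exponent of $T_c$ at low filling but not the prefactor. The loss factors apply in the regime of Eq. (2), and we have not calculated the losses close to the resonance. A large $\Lambda$ requires structures finer than the period, such as the subwavelength barriers of dark-state lattices [20], and the validity conditions of Eq. (2) must hold on that finer scale. The honeycomb lattice needs no such structures, but Eq. (19) establishes its enhancement only at small depth. Its optimal depth can be found by solving Eq. (5).

## References

1. N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).
2. C. Nayak *et al.*, Rev. Mod. Phys. **80**, 1083 (2008).
3. V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).
4. J. Levinsen, N. R. Cooper, and V. Gurarie, arXiv:0808.1304.
5. Y.-J. Han *et al.*, arXiv:0905.2600.
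6. A. S. Marcum *et al.*, arXiv:2007.15783.
7. M. Iskin and C. A. R. Sá de Melo, arXiv:cond-mat/0508134.
8. A. K. Fedorov, V. I. Yudson, and G. V. Shlyapnikov, Phys. Rev. A **95**, 043615 (2017), arXiv:1701.08520.
9. A. K. Fedorov, V. I. Yudson, and G. V. Shlyapnikov, arXiv:1711.01849.
10. I. Martin, D. Podolsky, and S. A. Kivelson, Phys. Rev. B **72**, 060502 (2005).
11. M. P. Allan *et al.*, arXiv:1704.06805.
12. W. Kirsch and B. Simon, J. Funct. Anal. **75**, 396 (1987).
13. M. Sh. Birman and T. A. Suslina, St. Petersburg Math. J. **15**, 639 (2004).
14. A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); J. Stat. Phys. **93**, 927 (1998).
15. G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).
16. K. Miyake, Prog. Theor. Phys. **69**, 1794 (1983).
17. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).
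18. R. L. Schult, D. G. Ravenhall, and H. W. Wyld, Phys. Rev. B **39**, 5476 (1989).
19. N. Nygaard, R. Piil, and K. Mølmer, arXiv:0802.3808.
20. M. Łącki *et al.*, Phys. Rev. Lett. **117**, 233001 (2016); Y. Wang *et al.*, Phys. Rev. Lett. **120**, 083601 (2018).
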